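# The $D^{(2)}_{n+1}$ spin chain and the quantization of its continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the finite-size spectrum of primary states of the quasi-periodic $D^{(2)}_{n+1}$ spin chain for all $n\ge2$ and $\gamma\in(0,\frac{\pi}{2n})$. A differential equation of order $2n+2$ is shown to solve the Bethe equations at the edges of the root distribution. Asymptotic matching of the two edges gives $n$ compact and $n$ non-compact modes, with a closed quantization condition for the latter. This condition determines the logarithmic corrections, the density of states and discrete states. For $D^{(2)}_3$ it reproduces the scaling dimensions and critical twists found numerically, revises the conjectured logarithmic corrections, and shows that the two non-compact modes are coupled. We conjecture that the scaling limit is an $SO(2n,1)/SO(2n)$ coset theory.

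## 1 Introduction

Some spin chains with finite-dimensional local Hilbert spaces flow to conformal field theories (CFTs) with a continuous spectrum. On a finite lattice the continuum appears as a tower of levels whose scaling dimensions merge logarithmically with the length $L$ [1,2]. This convergence is so slow that numerical data say little about the CFT unless the form of the corrections is known.

That form is known for the staggered six-vertex model, which is equivalent to the $D^{(2)}_2$ chain [3] and related to the $SL(2,R)/U(1)$ black hole CFT. Its non-compact momentum obeys a quantization condition, proposed by Ikhlef, Jacobsen and Saleur [2]. Bazhanov, Kotousov, Koval and Lukyanov [4] obtained its precise form from the ODE/IQFT correspondence [5].

At higher rank the evidence has been numerical. Vernier, Jacobsen and Saleur found several non-compact modes in the $A^{(2)}_{N-1}$ chains and related them to $SO(N)/SO(N-1)$ cosets [6]. Frahm, Gehrmann, Nepomechie and Retore found two compact and two non-compact modes in the $D^{(2)}_3$ chain [7]. They fitted the logarithmic corrections and suggested the central charge of two black hole CFTs, a picture retained in their study of open chains [8]. They left open the density of states, a lattice operator measuring the continuous momenta, winding states, and higher rank. We know of no quantization condition for a chain with several non-compact modes.

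Here we obtain one for the whole $D^{(2)}_{n+1}$ series. Sec. 2 recalls the Bethe ansatz. In Sec. 3 we introduce the differential equation that governs the edges of the root distribution, and in Sec. 4 we join it to the bulk. Sec. 5 contains the main results, the quantization condition (5.3) and the scaling dimensions (5.6), followed by their consequences and a comparison with [4,7]. The analysis of the differential equation is given in two appendices.

## 2 The $D^{(2)}_{n+1}$ spin chain

### 2.1 Bethe ansatz

The chain is built from Jimbo's R-matrix [9], with anisotropy $\gamma$ and twist angles $\phi_1,\dots,\phi_n$. We start from its analytic Bethe ansatz [10], twisted as in [7]. There are $m_a$ roots $u^{[a]}_j$ at level $a$, and the $U(1)$ charges are $h_a=m_{a-1}-m_a$ with $m_0=L$. Put

$$
q=e^{i\gamma},\qquad k=\frac\pi\gamma,\qquad p_j=h_j+\frac{\phi_j}{2\gamma},\qquad \bar p_j=h_j-\frac{\phi_j}{2\gamma}. \tag{2.1}
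$$

With $\zeta=e^u$, define $Q_0=(1-\zeta^2)^L$ and

$$
\begin{aligned}
Q_a&=\zeta^{p_1+\dots+p_a}\prod_j\big(1-\zeta^2e^{-2u_j^{[a]}}\big),\qquad 1\le a<n,\\
Q_n,\ Q_{n+1}&=\zeta^{(p_1+\dots+p_n)/2}\prod_j\big(1\mp\zeta e^{-u^{[n]}_j}\big).
\end{aligned}\tag{2.2}
$$

Write $f^{[j]}(\zeta)=f(q^j\zeta)$. Let $b\sim a$ denote adjacency in the $D_{n+1}$ Dynkin diagram, with an extra node $0$ attached to node $1$. The Bethe equations are

$$
\frac{Q_a^{[2]}}{Q_a^{[-2]}}\prod_{b\sim a}\frac{Q_b^{[-1]}}{Q_b^{[1]}}=-1\qquad\text{at the zeros of }Q_a,\quad a\ge1. \tag{2.3}
$$

For $n=2$ these are the equations of [7]. They have a $Z_2$ symmetry exchanging $Q_n$ and $Q_{n+1}$. They are also invariant under negating all roots together with $p\leftrightarrow\bar p$.

### 2.2 Hamiltonian

In the normalization of [7], the energy and momentum are

$$
E=i\sin(2\gamma)\,\zeta\partial_\zeta\log\frac{Q_1^{[1]}}{Q_1^{[-1]}}\bigg|_{\zeta=1},\qquad e^{iP}=q^{-2L}\,\frac{Q_1(q)}{Q_1(q^{-1})}. \tag{2.4}
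$$

Throughout, $n\ge2$ and $k>2n$. We abbreviate

$$
\kappa=k-2,\qquad \beta=\frac k\kappa,\qquad \epsilon=\frac1{k-2n},\qquad \rho=k\epsilon,\qquad \sigma=\frac{\kappa\epsilon}2 . \tag{2.5}
$$

The anisotropy and twists are taken generic. Special values, such as zero twist, are reached by continuity of the final formulae.

## 3 Method for the scaling limit

For large $L$ the $\zeta$-plane splits into a bulk and two edges, $|\zeta|\sim L^{\mp1/\rho}$. We solve (2.3) in each region and match the solutions where the regions overlap. Quantizing a zero mode through its reflections at two edges is an idea from [11], used for spin chains in [2,4].

That the edge functions solve the scaled Bethe equations is proved in Appendix A. The rest is an asymptotic derivation, by the WKB method and matching, without error bounds. As usual with this method, we take a matched solution to approximate an exact one. We do not claim completeness, and we have done no numerical work.

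### 3.1 The differential equation

Let $\theta=z\partial_z$, and introduce $n$ parameters $s_j$ through

$$
\mathsf P(\theta)=\prod_{j=1}^n(\theta^2-p_j^2),\qquad \mathsf S(\theta)=\prod_{j=1}^n(\theta^2+s_j^2).
$$

We consider

$$
\Big[\theta\,\mathsf P(\theta)-\lambda^2\,z\,\theta^{-1}\mathsf S(\theta)\,z-z^{k/2}\,\theta\,z^{k/2}\Big]\psi=0 . \tag{3.1}
$$

Pseudo-differential equations of this orthogonal type appear in [12]. The term containing $\mathsf S$ is the new ingredient. Applying $\theta-1$ turns (3.1) into a differential equation of order $2n+2$, with exponents $\nu\in\{0,1,\pm p_j\}$ at $z=0$.

Let $\psi$ be the solution that decays fastest as $z\to+\infty$, and expand it in the Frobenius basis:

$$
\psi=\sum_\nu Z_\nu(\lambda)\,z^\nu(1+\dots). \tag{3.2}
$$

The $Z_\nu$ are even entire functions. In Appendix A we construct functions $Q^{\rm ode}_a(\lambda)$ that have the form (2.2), with entire functions in place of the polynomials, and that **satisfy (2.3) exactly with $Q_0=1$**.

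They are all determined by the vector with components $\lambda^{-\nu}Z_\nu$. For $a<n$, $Q_a^{\rm ode}$ is the $a\times a$ determinant of the components $\nu=-p_1,\dots,-p_a$ at the points $q^{a-1}\lambda,q^{a-3}\lambda,\dots,q^{1-a}\lambda$. The $n\times n$ determinant is $Q^{\rm ode}_nQ^{\rm ode}_{n+1}$. Reversing the sign of one $s_j$ exchanges these two factors.

### 3.2 Behaviour at large spectral parameter

For an even function $g$, define

$$
G_a[g]=g^{[n-a]}g^{[a-n]}\quad(0\le a<n),\qquad G_n[g]=G_{n+1}[g]=g . \tag{3.3}
$$

Let $g_\infty$ be the even function given for $\Re\lambda>0$ by

$$
\log g_\infty=\frac{L_*\lambda^\rho}{\sin(\pi\rho/2)},\qquad L_*=\frac{\Gamma(1+\epsilon)\Gamma(\sigma)}{4\,\Gamma(1+\rho/2)} . \tag{3.4}
$$

Since $\rho(\frac\pi2-n\gamma)=\frac\pi2$, we have $G_0[g_\infty]=1$ in the wedge $|\arg\lambda-\frac\pi2|<n\gamma$.

Let $\mu$ and $\mu'$ run over the $2n$ values $\pm is_j$. For $\lambda,\ell\to+\infty$, Appendix B gives

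$$
Z_\nu(\lambda)\simeq \sqrt n\,r_\nu\,\lambda^\nu\,G_1[g_\infty](\lambda)\,\exp\Big(-\frac{\pi I}{L_*\sin\pi\epsilon}\,\lambda^{-\rho}\Big), \tag{3.5}
$$

$$
Z_\nu(i\ell)\simeq C\,r_\nu\,\ell^\nu\,G_1[g_\infty](i\ell)\sum_\mu\frac{b_\mu\,\ell^{\beta\mu}}{\cos\frac\pi2(\mu+\nu)} . \tag{3.6}
$$

Here $r_\nu$ does not depend on $\lambda$, $C$ depends only on $k$ and $n$, and

$$
\begin{aligned}
I&=-\frac n{12}+\sum_{j}\Big(\frac{p_j^2}{4k}+\frac{s_j^2}{4\kappa}\Big),\\
b_\mu&=\big(4\kappa^{2n-2}\big)^{\mu/\kappa}\,\frac{\prod_{\mu'\ne\pm\mu}\Gamma\big(\frac{\mu-\mu'}\kappa\big)\Gamma\big(1+\frac{\mu-\mu'}2\big)}{\prod_j\Gamma\big(\frac{1+\mu+p_j}2\big)\Gamma\big(\frac{1+\mu-p_j}2\big)} .
\end{aligned}\tag{3.7}
$$

We continue each asymptotic form, in the usual WKB manner, up to the ray on which it has the same size as its neighbour. For (3.5) and (3.6) this ray is $\arg\lambda=\frac\pi2-(n-1)\gamma$. Forming the determinants and using $G_0[g_\infty]=1$ gives

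$$
Q_a^{\rm ode}\simeq G_a[g_\infty]\,R_a(\lambda). \tag{3.8}
$$

The prefactor $R_a$ is a finite sum of powers of $\lambda$ in each sector between the rays $\arg\lambda=\pm\frac\pi2\pm(n-a)\gamma$. For $a=n,n+1$ the rays are $\arg\lambda=\pm\frac\pi2$. Near a ray the two adjacent forms add, and their interference produces a line of zeros.

## 4 Root density approach and the bulk solution

These lines of zeros form strings of $2n$ roots, whose level-$a$ members lie near $x\pm i(\frac\pi2-(n-a)\gamma)$. For $n=2$ they are the 4-strings of [7]. On the lattice we give the real centres $x$ the density $\varrho$ and set

$$
\varrho(x)=\frac{\rho}{2\pi\cosh\rho x},\qquad \log g(\zeta)=L\int dx\,\varrho(x)\log\big(1+\zeta^2e^{-2x}\big). \tag{4.1}
$$

The density is even, with Fourier transform $1/(2\cosh(\frac\pi2-n\gamma)\omega)$. Hence

$$
G_0[g]=Q_0\quad\text{for }\ |\arg\zeta-\tfrac\pi2|<n\gamma,\qquad g(1/\zeta)=\zeta^{-L}g(\zeta)\quad\text{for }\ \Re\zeta>0 . \tag{4.2}
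$$

For small $\zeta$,

$$
\log g=\log g_{\rm reg}+\frac{L\zeta^\rho}{\sin(\pi\rho/2)}+\dots,\qquad \log g_{\rm reg}=-L\sum_{0<2m<\rho}\frac{\zeta^{2m}}{2m\cos(2mn\gamma)} . \tag{4.3}
$$

The omitted terms vanish as $L\to\infty$ at fixed

$$
\lambda=\Lambda\zeta,\qquad \Lambda=(L/L_*)^{1/\rho}. \tag{4.4}
$$

In that limit $g/g_{\rm reg}\to g_\infty(\lambda)$ and $G_0[g_{\rm reg}]/Q_0\to1$.

Substituting (3.3) shows that, for any $g$ and any $a\ge1$,

$$
G_a^{[2]}\prod_{b\sim a}G_b^{[-1]}=G_a^{[-2]}\prod_{b\sim a}G_b^{[1]} . \tag{4.5}
$$

It follows that the lattice equations are solved at leading order by

$$
Q_a\propto G_a[g_{\rm reg}]\,Q_a^{\rm ode}(\Lambda\zeta)\quad\text{(edge)},\qquad Q_a\propto G_a[g]\,R_a(\Lambda\zeta)\quad\text{(bulk)}. \tag{4.6}
$$

At the edge this is immediate from (4.5) and Appendix A.

In the bulk, the extensive factors cancel from (2.3) by (4.5). The source cancels by (4.2), because the level-1 roots lie in $|\arg\zeta\mp\frac\pi2|\le(n-1)\gamma$. For a root on a line of zeros one trace of $g$ survives, namely the ratio $w$ of its continuations from the two sides of the imaginary axis. Near such a line $R_a$ has the form $R_a^<+wR_a^>$, so the condition $Q_a=0$ eliminates $w$.

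What remains are relations among the prefactors alone, and they are the same for $g$ and $g_\infty$. They hold because $Q_a^{\rm ode}$ satisfies (2.3) at all its large zeros. The same argument applies to the power corrections of the prefactors, including the last factor of (3.5).

The two expressions in (4.6) agree where the edge and bulk regions overlap.

## 5 Analysis of the finite-size spectrum

### 5.1 Quantization condition

The second edge is described in the same way, with $\zeta\to1/\zeta$ and $p\to\bar p$. We mark its quantities by a bar. Both edges must produce the same bulk solution.

By (2.1), $\nu+\bar\nu$ is an even integer for every $\nu$. On the lattice, $Z_\nu$ corresponds to an even polynomial of degree at most $2d=2L+\nu+\bar\nu$. For $\nu=-p_1$ this is the polynomial in $Q_1$, with $d=m_1$. We therefore require the bulk forms to obey

$$
Z_\nu(\zeta)\propto\zeta^{2d}\,\bar Z_{\bar\nu}(1/\zeta).
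$$

On the real axis this holds by (3.5) and (4.2), and it fixes the constant of proportionality. On the imaginary axis $\zeta=ie^v$ it then reads

$$
\sum_\mu\frac{b_\mu\Lambda^{\beta\mu}e^{\beta\mu v}}{\cos\frac\pi2(\mu+\nu)}=(-1)^d\sum_\mu\frac{\bar b_\mu\Lambda^{\beta\mu}e^{-\beta\mu v}}{\cos\frac\pi2(\mu+\bar\nu)} . \tag{5.1}
$$

The two edges must thus share the set $\{\pm s_j\}$. Since

$$
\cos\tfrac\pi2(\bar\nu-\mu)=(-1)^{d-L}\cos\tfrac\pi2(\mu+\nu),
$$

comparing coefficients gives a condition that is independent of $\nu$:

$$
\Lambda^{2\beta\mu}\,b_\mu=(-1)^L\,\bar b_{-\mu}. \tag{5.2}
$$

It matches all the $Z_\nu$, and hence all their determinants. The labelling of the factors $Q_n,Q_{n+1}$ is matched by choosing the sign of $\bar s_n$.

Now insert (3.7), apply $\Gamma(\frac12+x)\Gamma(\frac12-x)=\pi/\cos\pi x$, and use $p_j+\bar p_j=2h_j$. The result is

$$
\boxed{\;\Omega^{2\mu}\prod_{\mu'\ne\pm\mu}\frac{\Gamma\big(1+\frac{\mu-\mu'}2\big)\Gamma\big(1+\frac{\mu-\mu'}{k-2}\big)}{\Gamma\big(1-\frac{\mu-\mu'}2\big)\Gamma\big(1-\frac{\mu-\mu'}{k-2}\big)}\;\prod_{l=1}^n\frac{\Gamma\big(\frac{1+p_l-\mu}2\big)\Gamma\big(\frac{1+\bar p_l-\mu}2\big)}{\Gamma\big(\frac{1+p_l+\mu}2\big)\Gamma\big(\frac{1+\bar p_l+\mu}2\big)}=(-1)^{m_n}\;} \tag{5.3}
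$$

for $\mu=is_1,\dots,is_n$, where

$$
\Omega=\big(4\kappa^{2n-2}\big)^{1/\kappa}\,(L/L_*)^{(k-2n)/(k-2)} . \tag{5.4}
$$

The equation for $-\mu$ is the reciprocal of that for $\mu$. The $2n(2n+2)$ conditions in (5.1) have therefore reduced to $n$ equations for $n$ unknowns, which is a strong check of the construction. For bounded $s_j$ the neglected terms decay as powers of $L$.

A second check is to set $n=1$. Then (5.3), including the constant in $\Omega$, becomes the condition that was verified numerically in [4]. Our $s,p,\bar p$ are twice those used there.

For real $s_j$ and $p_l,\bar p_l>-1$, the logarithm of (5.3) is

$$
s_j\log\Omega+\Phi_j(s)=\pi N_j,\qquad N_j\in\mathbb Z+\tfrac12m_n, \tag{5.5}
$$

where, with $\vartheta=\Im\log\Gamma$,

$$
\Phi_j=\sum_{l\ne j}\sum_\pm\Big[\vartheta\big(1+i\tfrac{s_j\pm s_l}2\big)+\vartheta\big(1+i\tfrac{s_j\pm s_l}\kappa\big)\Big]-\sum_l\Big[\vartheta\big(\tfrac{1+p_l+is_j}2\big)+\vartheta\big(\tfrac{1+\bar p_l+is_j}2\big)\Big].
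$$

For large $L$ and bounded $s$, the solution is unique given the $N_j$.

The choice $N_j=\pm N_l$ with $j\ne l$ leads to $s_j=\pm s_l$ and is excluded. There $b_\mu$ has a pole, and two terms of (3.6) merge into a logarithm. Matching that logarithm would require $\log\Lambda=O(1)$. No pole occurs at $s_n=0$.

The states are therefore labelled by the $D_n$ Weyl chamber

$$
N_1>\dots>N_{n-1}>|N_n|,
$$

and the $Z_2$ symmetry acts as $N_n\to-N_n$.

### 5.2 Scaling dimensions and the compact part

On the positive axis, the corrections (3.5) from the two edges add:

$$
\log Q_1=\log G_1[g]+\text{const}-\frac{\pi}{L\sin\pi\epsilon}\big(I\zeta^{-\rho}+\bar I\zeta^{\rho}\big)+\dots
$$

The points $q^{\pm1}$ lie in the same sector, since $\gamma<\frac\pi2-(n-1)\gamma$. Insert this expansion into (2.4), use $\gamma\rho=\pi\epsilon$, and call the first contribution to the energy $Le_\infty$. Then

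$$
E=Le_\infty+\frac{2\pi v_F}L(I+\bar I)+o(L^{-1}),\qquad P\simeq\frac{2\pi}L(I-\bar I),\qquad v_F=\frac{\pi\sin2\gamma}{\pi-2n\gamma}.
$$

The effective scaling dimensions $X_{\rm eff}=I+\bar I$ are thus

$$
\boxed{\;X_{\rm eff}=X^{\rm Com}+\sum_{j=1}^n\frac{s_j^2}{2(k-2)},\qquad X^{\rm Com}=-\frac{2n}{12}+\sum_{j=1}^n\frac{p_j^2+\bar p_j^2}{4k}\;} \tag{5.6}
$$

At zero twist the effective central charge is $2n$. For $n=2$, the value $c_{\rm eff}=4$ and the expression $X^{\rm Com}$ are exactly those extracted numerically in [7]. The Fermi velocity and the conformal spin also agree with that work.

Shifting $\phi_j$ by multiples of $2\pi$ leaves the Bethe equations unchanged but changes $p_j$ and $\bar p_j$. As at rank one [4], the construction therefore also yields solutions with non-zero winding.

### 5.3 Continuous part of the spectrum

For fixed $N_j$ the momenta are small, and linearizing $\Phi_j$ gives

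$$
X_{\rm eff}=X^{\rm Com}+\frac{\pi^2(k-2)}{2(k-2n)^2}\,\frac{\sum_jN_j^2}{\log^2(L/L_0)}+O\big(\log^{-5}L\big). \tag{5.7}
$$

The scale $L_0$ is explicit and independent of the $N_j$. With Euler's constant $\gamma_E$,

$$
\log\frac{L_0}{L_*}=\epsilon\bigg\{(n-1)k\gamma_E-\log\big(4\kappa^{2n-2}\big)+\frac\kappa2\sum_l\Big[\tfrac{\Gamma'}{\Gamma}\big(\tfrac{1+p_l}2\big)+\tfrac{\Gamma'}{\Gamma}\big(\tfrac{1+\bar p_l}2\big)\Big]\bigg\}. \tag{5.8}
$$

For $N_j\sim\log L$ the momenta fill the Weyl chamber, giving $n$ continuous components. The density of these primary levels is

$$
\frac{dN_1\cdots dN_n}{ds_1\cdots ds_n}=\frac1{\pi^n}\det\Big(\delta_{jl}\log\Omega+\frac{\partial\Phi_j}{\partial s_l}\Big). \tag{5.9}
$$

#### 5.3.1 Root configurations of the $D^{(2)}_3$ chain

For $n=2$, the $2\times2$ determinant formed from (3.5) and (3.6) gives, on the positive axis,

$$
R_2R_3\propto\sum_\mu\frac{b_\mu\,\lambda^{\beta\mu}}{\cos\frac\pi2(\mu-p_1)\cos\frac\pi2(\mu-p_2)} . \tag{5.10}
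$$

By (3.7), the coefficients at $\pm is_1$ have the same product as those at $\pm is_2$. The sum therefore factorizes. One factor, $R_2$, is a combination of $\lambda^{\pm i\beta(s_1+s_2)/2}$, and the other, $R_3$, is a combination of $\lambda^{\pm i\beta(s_1-s_2)/2}$.

For small $s$ the poles of $b_\mu$ dominate, and

$$
R_{2},\,R_3\propto\sin\big(\tfrac12\beta(s_1\pm s_2)y\big),\qquad y=\log\lambda+O(1).
$$

Between the edges $y$ runs from $0$ to $2\log\Lambda$, and $\beta s_j\log\Lambda\simeq\pi N_j$. The numbers of level-2 roots on the lines $\Im u=0$ and $\Im u=\pi$ are thus

$$
M_0=N_1+N_2-1,\qquad M_\pi=N_1-N_2-1 .
$$

For $h_2=0$ and small twists, (3.6) likewise has $M_0+M_\pi$ zeros on $\Im u=\frac\pi2$.

These are the root patterns studied in [7], and the ground state is $N=(1,0)$. Equation (5.7) becomes

$$
X_{\rm eff}\simeq X^{\rm Com}+\mathcal A\,\frac{(M_0+1)^2+(M_\pi+1)^2}{\log^2(L/L_0)},\qquad \mathcal A=\frac{\pi^2\gamma(\pi-2\gamma)}{4(\pi-4\gamma)^2}. \tag{5.11}
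$$

The fit in [7] has the shift $\frac23$ in place of $1$, and the amplitude $(5\pi-4\gamma)/(4\gamma)$. Our result disagrees with both. Such fits are delicate: at $\gamma=0.4$ and $p=\bar p=0$, (5.8) gives $-\log L_0\approx7.4$, about as large as $\log L$ for the longest chains studied. A second amplitude fitted in [7] does agree with (5.11), as shown in Sec. 5.3.3.

#### 5.3.2 Quasi-momentum operators

The $D^{(2)}_3$ chain has a commuting transfer matrix with a four-dimensional auxiliary space. Its eigenvalue in the analytic Bethe ansatz [13] is

$$
T=\frac{Q_0^{[1]}\tau_2^{[-1]}+Q_0^{[-1]}\tau_3^{[1]}}{Q_1},\qquad \tau_a=\frac{Q_1^{[-1]}Q_a^{[2]}+Q_1^{[1]}Q_a^{[-2]}}{Q_a}.
$$

At $\zeta=\pm q$ the second term vanishes. The prefactors above obey

$$
R_{2,3}^{[2]}+R_{2,3}^{[-2]}=2\cosh\frac{\pi(s_1\pm s_2)}{k-2}\;R_{2,3}.
$$

Inserting the bulk solution (4.6) gives

$$
\frac{g(1)}{(1-q^4)^L\,g(q^{-2})}\;T(\pm q)\simeq2\cosh\frac{\pi(s_1\pm s_2)}{k-2}. \tag{5.12}
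$$

These two conserved operators measure the continuous momenta directly on the homogeneous chain.

#### 5.3.3 Spectral flow and discrete states

For real negative $\mu$, the factor $\Omega^{2\mu}$ tends to zero. Equation (5.3) then has solutions that approach the poles of its second product,

$$
\mu=1+\bar p_l+2a<0,\qquad a=0,1,2,\dots, \tag{5.13}
$$

and similarly with $p_l$. The approach is a power of $L$, so these momenta carry no logarithmic corrections.

We consider states in which different momenta are attached to different $l$. The poles of the first product lie at resonances of the equations in Appendix B. There the neglected terms are not small, and we draw no conclusions from those poles.

The first discrete momentum appears at $\phi_l=2\gamma(h_l+1)$, and by (5.6) it contributes

$$
-\frac{\big(h_l+1-\frac{k\phi_l}{2\pi}\big)^2}{2(k-2)} .
$$

This threshold and this term were both found numerically in [7]. So was the sum of two such terms when both twists are large. It was also observed there that the lowest state acquires only one term, whatever the twists. The reason is that $N_2=0$ keeps $s_2$ exactly zero.

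Suppose now that one momentum is discrete and the other is $s\simeq\pi N/\log\Omega$. Each of $R_2$ and $R_3$ is then dominated by a single power, and the phase of $R_2/R_3$ advances by $2\pi N$ across the bulk. This moves $N$ level-2 roots between the lines $\Im u=\pm\frac\pi2$, creating an imbalance $dN=2N$. The remaining logarithmic correction is $\tilde{\mathcal A}\,dN^2/\log^2L$, with

$$
\tilde{\mathcal A}=\frac{\mathcal A}2=\frac{\pi^2}8\,\frac{t(1-2t)}{(1-4t)^2},\qquad t=\frac\gamma\pi .
$$

The fit in [7] is $\frac43\,t(1-\frac52t)/(1-4t)^2$, where we read its anisotropy in units of $\pi$, as its pole requires. At $\gamma=0.4$, the value used for the data there, our formula gives $0.486$ and the fit gives $0.481$.

### 5.4 Central charge

For $n=2$, (5.3) does not separate into two rank-one conditions. Each momentum couples to both twists, coinciding momenta are forbidden, and $\partial\Phi_1/\partial s_2\ne0$. The finite-size spectrum is thus not that of two independent black hole models.

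A different identification is suggested by the quantum-group twist $\phi_j=2\gamma(2n+1-2j)$, with $h_j=0$ and $L$ even. Take the state with $is_j=1+\bar p_j$ for $j<n$ and $s_n=0$, and approach this twist through generic values. Then (5.6) gives

$$
-12X_{\rm eff}=2n-\frac{2n(4n^2-1)}k+\frac{4n(n-1)(2n-1)}{k-2}. \tag{5.14}
$$

This is precisely the central charge of the coset $SO(2n+1)_K/SO(2n)_K$ at $K=\frac k2-2n+1$.

At rank one, the substitution $k\to2-k$ turns this parafermionic value into that of the black hole. In line with the proposal of [6] for the $A^{(2)}$ series, we therefore *conjecture* that the scaling limit is a version of the $SO(2n,1)/SO(2n)$ coset, with

$$
c=2n+\frac{2n(4n^2-1)}{k-2}-\frac{4n(n-1)(2n-1)}k . \tag{5.15}
$$

For $D^{(2)}_3$ this is $c=4+\frac{60}{k-2}-\frac{24}k$. Consistently,

$$
I+\frac c{24}=\sum_j\bigg[\frac{s_j^2+(2j-1)^2}{4(k-2)}+\frac{p_j^2-(2j-2)^2}{4k}\bigg]
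$$

has the form of a coset weight built from an $SO(2n,1)$ principal series. None of the earlier results depends on this conjecture.

## 6 Conclusion

The differential equation (3.1) describes the edges of the Bethe root distribution of the $D^{(2)}_{n+1}$ chain. Matching the two edges gives the quantization condition (5.3) and the scaling dimensions (5.6) at every rank, with no adjustable parameter.

For $D^{(2)}_3$ this accounts analytically for the effective central charge, compact spectrum, root patterns, critical twists and discrete levels found in [7]. It replaces the fitted logarithmic corrections by (5.11), and it supplies the density of states and the quasi-momentum operators.

A rigorous justification of the matching remains open, as does the coset conjecture. Deciding the latter will require the descendant states, which we expect to arise from adding apparent singularities to (3.1), as in [4]. A direct numerical test is to insert the momenta obtained from (5.12) into (5.3).

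## A Proof of the scaled Bethe equations

We follow the method of Masoero, Raimondo and Valeri [14].

**First-order form.** Write (3.1) as $(\mathcal D-\varpi\,\theta^{-1}\varpi)\psi=0$ with $\varpi=\lambda z\,s_1\cdots s_n$. Then $\mathcal D$ is a monic skew-adjoint differential operator of order $2n+1$. By the Drinfeld–Sokolov correspondence [15], such an equation is the scalar form of an $so(2n+2)$ system, here

$$
\big(\theta+e+U(\lambda z)+z^ke_0\big)\Psi=0 . \tag{A.1}
$$

The element $e$ is the sum of the simple root vectors, and $e_0$ is a lowest root vector. The function $U(x)$ is a quadratic polynomial with values in the negative root spaces. In the vector representation, $e+U(0)$ has eigenvalues $\pm p_j,0,0$. The substitution $x\to-x$ reverses only $\varpi$, and so acts on $U$ as the diagram automorphism.

**Algebraic input.** Let $V_a$ be the $a$-th fundamental representation, with $e_0$ acting with the sign $(-1)^{a-1}$. For both spinors the sign is $(-1)^{n-1}$. We use the following facts from [14], in which $b\ge1$.

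- In $V_a$, the element $\Xi=e+e_0$ has a simple real eigenvalue $\xi_a$ that exceeds the real parts of all its other eigenvalues.
- These eigenvalues obey $2\cos(\frac\pi{2n})\,\xi_a=\sum_{b\sim a}\xi_b$.
- Their common value is the maximal eigenvalue of $\Xi$, in the same sense, both in $\bigwedge^2V_a$ (with the sign of $e_0$ reversed) and in $\bigotimes_{b\sim a}V_b$. The natural map between these two spaces identifies the corresponding eigenvectors.

**Behaviour at infinity.** Conjugate (A.1) by $z^{k\rho^\vee/2n}$, where $\rho^\vee$ is the Weyl co-vector. Its matrix becomes

$$
z^{k/2n}\big(\Xi+O(z^{2-k/n})\big),
$$

and the correction vanishes at infinity because $k>2n$.

Since $\Xi$ is regular semisimple, the system can be diagonalized in powers of $z$ up to an integrable remainder. For $\rho\notin2\mathbb N$ the diagonal part has no $z^0$ term. Integrating it term by term and applying Levinson's theorem gives a unique normalized fastest-decaying solution $\Psi_a$ in $V_a$, entire in $\lambda$.

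The rotation $(z,\lambda)\to(q^{\mp1}z,q^{\pm1}\lambda)$ only reverses the sign of $e_0$ in (A.1), and it respects this normalization. Denote the rotated solutions by $\Psi_a^\pm$. By the facts above, the image of $\Psi_a^+\wedge\Psi_a^-$ and the product $\bigotimes_{b\sim a}\Psi_b$ are both fastest-decaying solutions of the same system. They are therefore proportional, with a non-zero constant independent of $\lambda$.

**Behaviour at zero.** For generic $p$ and $k$, each Frobenius solution is a power of $x=\lambda z$ times a series in $x$ and $z^k$. These solutions are invariant under the rotation, up to the sign of $e_0$.

Let $Q_a^{\rm ode}$ and $\tilde Q_a$ be the coefficients in $\Psi_a$ of the solutions with the highest and the next-to-highest weight. We order the weights so that $Q_1^{\rm ode}=\lambda^{p_1}Z_{-p_1}$. Projecting the proportionality on the highest weight gives

$$
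Q_a^{{\rm ode}\,[1]}\,\tilde Q_a^{[-1]}-Q_a^{{\rm ode}\,[-1]}\,\tilde Q_a^{[1]}=\text{const}\prod_{b\sim a}Q^{\rm ode}_b .
$$

Evaluate this at $q^{\pm1}$ times a zero of $Q_a^{\rm ode}$ and take the ratio. The result is (2.3) with $Q_0=1$.

Finally, $\lambda\to-\lambda$ acts as the diagram automorphism. The entire parts of $Q_a^{\rm ode}$ are thus even for $a<n$ and are exchanged for $a=n,n+1$, as in (2.2). The determinant formulae of Sec. 3.1 follow from $V_a=\bigwedge^aV_1$ for $a<n$ and $\bigwedge^nV_1\subset V_n\otimes V_{n+1}$. ∎

## B Asymptotics of the connection coefficients

### B.1 WKB region

Put $z=e^y$. The operator $e^{ay/2}f(\theta)e^{ay/2}$ has Weyl symbol $e^{ay}f(\theta)$, so the leading symbol of (3.1) is

$$
H=\theta\big(\theta^{2n}-\lambda^2z^2\theta^{2n-2}-z^k\big).
$$

For real $\lambda^2$ it has one positive root $\theta_0(z)$, and no other root has $\Re\theta\ge\theta_0$. For $\lambda>0$ this follows from $|\theta\pm\lambda z|\ge\Re\theta\pm\lambda z$. For $\lambda=i\ell$ it follows from

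$$
|\theta^2(\theta^2+\ell^2z^2)|\ge|\theta|^3\,\Re\big(\theta+\ell^2z^2/\theta\big)=|\theta|\big(|\theta|^2+\ell^2z^2\big)\Re\theta .
$$

Hence, along the positive axis and as long as $\theta_0\gg1$,

$$
\psi\simeq\sqrt{2n/H_\theta}\;\exp\Big(-\int^y\theta_0\,dy\Big). \tag{B.1}
$$

With $X=\lambda^2z^2/\theta^2$ and $Y=z^k/\theta^{2n}$, the curve $H=0$ is $X+Y=1$. On it,

$$
\theta=|\lambda|^\rho\,Y^\epsilon|X|^{-\rho/2},\qquad dy=\epsilon\,\frac{X+nY}{XY}\,dY .
$$

For real $\lambda$, $Y$ runs from $0$ to $1$. For imaginary $\lambda$, it runs from $\infty$ to $1$. The divergences at the two ends are absorbed by the normalization at infinity and by the local solutions below. The finite parts are analytically continued Beta integrals:

$$
\begin{aligned}
\int\theta_0\,dy&=\frac{\lambda^\rho}\kappa B\big(\epsilon,-\tfrac\rho2\big)=\frac{2L_*\sin\pi\sigma}{\sin(\pi\rho/2)}\,\lambda^\rho &&(\lambda>0),\\
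\int\theta_0\,dy&=\frac{\epsilon\,\Gamma(-\rho/2)\Gamma(\sigma)}{2\,\Gamma(1-\epsilon)}\,\ell^\rho=-\frac{2L_*\sin\pi\epsilon}{\sin(\pi\rho/2)}\,\ell^\rho &&(\lambda=i\ell).
\end{aligned}
$$

Both expressions equal $\log G_1[g_\infty]$.

**Next order for $\lambda>0$.** Multiply the operator in (3.1) on the left and on the right by $(\theta\mathsf P(\theta))^{-1/2}$. This changes the WKB exponent by a total derivative, which has no finite part. The equation now states that an operator with symbol $W+\delta W+\dots$ has eigenvalue $1$, where $W=X+Y$ and

$$
\theta^2\delta W=X\big(\Sigma_p+\Sigma_s+n+\tfrac12\big)+Y\big(\Sigma_p+\tfrac18(2n+1)k^2\big).
$$

Here $\Sigma_p=\sum p_j^2$ and $\Sigma_s=\sum s_j^2$. The second-order WKB formula for a Weyl symbol [16] gives the correction

$$
-\int\delta W\,\frac{dy}{W_\theta}+\frac1{24}\,\partial_{\mathcal E}\int_{W=\mathcal E}\big(W_{yy}W_{\theta\theta}-W_{y\theta}^2\big)\frac{dy}{W_\theta}\bigg|_{\mathcal E=1}. \tag{B.2}
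$$

The last integral scales as $\mathcal E^{1+\sigma}$. At $\mathcal E=1$ we have $dy/W_\theta=-\epsilon\,\theta\,dY/(2XY)$ and

$$
\theta^2\big(W_{yy}W_{\theta\theta}-W_{y\theta}^2\big)=8X^2+2nk^2Y^2+\big(8n(2n+1)+6k^2-16nk\big)XY .
$$

Both terms of (B.2) are thus averages with the weight $Y^{-\epsilon-1}X^{\rho/2-1}$, whose total mass is $B(-\epsilon,\rho/2)$. The normalized moments are $\langle X\rangle=k/\kappa$, $\langle Y\rangle=-2/\kappa$ and

$$
(1+\sigma)\big(\langle X^2\rangle,\langle Y^2\rangle,\langle XY\rangle\big)=\frac1\kappa\Big(k\big(1+\tfrac\rho2\big),\,-2(1-\epsilon),\,-\rho\Big).
$$

Therefore (B.2) equals

$$
\frac\epsilon2B\big(-\epsilon,\tfrac\rho2\big)\lambda^{-\rho}\Big[\Sigma_p+\frac k\kappa\Sigma_s-\frac{(2n+1)k}4+\frac{(2n+3)k}{12}\Big]=-\frac{\pi I}{L_*\sin\pi\epsilon}\,\lambda^{-\rho}.
$$

### B.2 Real axis

For $x=\lambda z=O(1)$, the last term of (3.1) is of order $\lambda^{-k}$. It multiplies $Z_\nu$ by a series in $\lambda^{-k}$, which is invariant under $\lambda\to q^2\lambda$ and so drops out of (2.4). Without it we have the hypergeometric equation

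$$
(\theta-1)\,\theta\,\mathsf P(\theta)\,\psi=x^2\,\mathsf S(\theta+1)\,\psi . \tag{B.3}
$$

The Mellin integral $\int\frac{dt}{2\pi i}\,x^{-t}F(t)$ solves it if $\mathsf S(t+1)F(t+2)=t(t+1)\mathsf P(t)F(t)$. We take

$$
F(t)=2^{-n}\,\Gamma(t)\,\frac{\prod_j\Gamma\big(\frac{t+p_j}2\big)\Gamma\big(\frac{t-p_j}2\big)}{\prod_\mu\Gamma\big(\frac{t+1-\mu}2\big)} .
$$

At large $t$, $F(t)\simeq\Gamma(t-n)$, so this solution behaves as $x^{-n}e^{-x}$. It matches (B.1), in which $H_\theta\to2x^{2n}$. Its coefficient of $x^\nu$ is $r_\nu=\operatorname{Res}_{t=-\nu}F$. This gives (3.5).

### B.3 Imaginary axis

Now $\theta_0$ becomes of order one already at $\eta=z^\kappa/\ell^2=O(1)$, where the first term of (3.1) is negligible. The function $\chi=z\psi$ obeys

$$
\mathsf S(\theta)\chi=\eta\,(\theta+\kappa)\big(\theta+\tfrac\kappa2\big)\chi .
$$

Its fastest-decaying solution is

$$
\chi\propto\int\frac{dt}{2\pi i}\,\Big(\frac{4\kappa^{2n-2}}{\eta}\Big)^{t/\kappa}\,\frac{\prod_\mu\Gamma\big(\frac{t-\mu}\kappa\big)}{\Gamma(2t/\kappa)} .
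$$

For large $\eta$ this behaves as $\eta^{-1/2}\exp\big(-\frac{2n-2}\kappa\eta^{1/(2n-2)}\big)$, times a constant independent of $s$. In (B.1) we have $H_\theta\to(2n-2)z^k$, so matching supplies the factor $\ell^{-1}G_1[g_\infty]$.

For small $\eta$, the poles at $t=\mu$ give

$$
\psi\simeq\text{const}\cdot G_1[g_\infty]\sum_\mu\ell^{\beta\mu}\big(4\kappa^{2n-2}\big)^{\mu/\kappa}\prod_{\mu'\ne\pm\mu}\Gamma\Big(\frac{\mu-\mu'}\kappa\Big)\,(\ell z)^{-1-\mu}. \tag{B.4}
$$

Each power continues to $\ell z=O(1)$ as the solution of (B.3) that has no oscillating part on the imaginary $x$-axis:

$$
f_\mu=\frac1{F(1+\mu)}\int\frac{dt}{2\pi i}\,(\ell z)^{-t}\,\frac{\frac\pi2\,F(t)}{\sin\frac\pi2(1+\mu-t)} .
$$

The contour separates the poles of $F$ from those at $t=1+\mu+2m$ with $m\ge0$. The poles with $m<0$ are cancelled by zeros of $F$.

Closing the contour to the right gives $f_\mu\simeq(\ell z)^{-1-\mu}$. Closing it to the left shows that the coefficient of $z^\nu$ is

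$$
\frac{\pi\,r_\nu\,\ell^\nu}{2F(1+\mu)\cos\frac\pi2(\mu+\nu)},\qquad\text{where}\qquad F(1+\mu)=2^{-n}\,\frac{\prod_j\Gamma\big(\frac{1+\mu+p_j}2\big)\Gamma\big(\frac{1+\mu-p_j}2\big)}{\prod_{\mu'\ne\pm\mu}\Gamma\big(1+\frac{\mu-\mu'}2\big)} .
$$

Inserting this into (B.4) gives (3.6), with the coefficients $b_\mu$ of (3.7).

## References

[1] F. H. L. Essler, H. Frahm, H. Saleur, Nucl. Phys. B 712 (2005) 513.

[2] Y. Ikhlef, J. L. Jacobsen, H. Saleur, Nucl. Phys. B 789 (2008) 483; Phys. Rev. Lett. 108 (2012) 081601.

[3] N. F. Robertson, M. Pawelkiewicz, J. L. Jacobsen, H. Saleur, JHEP 05 (2020) 144.

[4] V. V. Bazhanov, G. A. Kotousov, S. M. Koval, S. L. Lukyanov, JHEP 08 (2019) 087, arXiv:1903.05033; and arXiv:2010.10613.

[5] P. Dorey, R. Tateo, J. Phys. A 32 (1999) L419; V. V. Bazhanov, S. L. Lukyanov, A. B. Zamolodchikov, J. Stat. Phys. 102 (2001) 567.

[6] E. Vernier, J. L. Jacobsen, H. Saleur, Nucl. Phys. B 911 (2016) 52, arXiv:1601.01559.

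[7] H. Frahm, S. Gehrmann, R. I. Nepomechie, A. L. Retore, JHEP 11 (2023) 095, arXiv:2307.11511.

[8] H. Frahm, S. Gehrmann, R. I. Nepomechie, A. L. Retore, JHEP 12 (2025) 117, arXiv:2509.00610.

[9] M. Jimbo, Commun. Math. Phys. 102 (1986) 537.

[10] N. Yu. Reshetikhin, Lett. Math. Phys. 14 (1987) 235.

[11] A. B. Zamolodchikov, Al. B. Zamolodchikov, Nucl. Phys. B 477 (1996) 577.

[12] P. Dorey, C. Dunning, D. Masoero, J. Suzuki, R. Tateo, Nucl. Phys. B 772 (2007) 249.

[13] A. Kuniba, J. Suzuki, J. Phys. A 28 (1995) 711.

[14] D. Masoero, A. Raimondo, D. Valeri, Commun. Math. Phys. 344 (2016) 719, arXiv:1501.07421.

[15] V. G. Drinfeld, V. V. Sokolov, J. Sov. Math. 30 (1985) 1975.

[16] M. Cargo, A. Gracia-Saz, R. G. Littlejohn, M. W. Reinsch, P. de M. Rios, arXiv:math-ph/0409039.
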